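# Perfect Random Bit Extraction in Hidden Markov Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider von Neumann's problem of turning the output of an unknown source into independent, exactly fair bits, when the source is a hidden Markov model. The known exact methods need the state of the source to be observable. We prove that this is unnecessary. For each $k$, a single deterministic map, applied to $n$ letters from any model with $k$ hidden states, returns exactly fair bits whose expected number is within $O(k^2\log n)$ of the entropy. This order is optimal. The proof uses the sunflower lemma to turn the path counting behind mixture inequalities into exact identities. We also give an extractor with exponentially small bias that needs no bound on $k$, and a streaming algorithm that attains the entropy rate.

## I. Introduction

A hidden Markov model (HMM) consists of an unobserved Markov chain $(X_t)_{t\ge0}$ and observed letters $(Y_t)_{t\ge1}$. Given the chain, the letters are independent, and the law of $Y_t$ depends only on $X_t$. In this paper the alphabet is finite and the chain has at most $k$ states. Nothing else is known about the source. We want to convert $Y_{1:n}=(Y_1,\dots,Y_n)$, without auxiliary randomness, into as many independent and exactly fair bits as possible. A map that does so for every source of a family is called a perfect extractor.

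The problem goes back to von Neumann [1], who solved it for a coin of unknown bias. Elias [2] attained the entropy rate for independent letters and for Markov chains, and Peres [3] did so for coins by iterating von Neumann's rule. Blum [4] gave a linear time method for Markov chains, and Zhou and Bruck [5] combined linear time with the optimal rate. For sources of finite memory, Seroussi and Weinberger [6] found the optimal expected output up to an additive constant, and also treated unknown memory length.

All these results require the state to be a function of the observed past. This is a real restriction. A physical noise source has internal states, and even a Markov chain read through a noisy detector is in general not Markov of any order. For hidden states, approximate results are available. Universal compressors give bits that are close to fair in a normalized sense [7]. The extractors of Kamp, Rao, Vadhan and Zuckerman [8] have exponentially small error on a much larger class of sources. To our knowledge, it has remained open whether a perfect extractor with positive rate exists, even for two hidden states.

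Our aim is to settle this question. Put $d_k=k(k-1)+k(A-1)$, where $A$ is the size of the alphabet. We construct a perfect extractor $\Psi$ such that, for every HMM with $k$ states,
$$\mathbb E\,|\Psi(Y_{1:n})|\ \ge\ H(Y_{1:n})-(d_k+2)\log n-\log\log n-O(1).$$
No perfect extractor improves the order $d_k\log n$ of this loss. When $k=n^\alpha$, the loss can be made $o(n)$ if $\alpha<1/2$, and cannot if $\alpha>1/2$.

The classical methods exchange words that have the same probability under every source. For HMMs no two words have this property. The same lack of a sufficient statistic makes model selection difficult. Dumont [9], following Finesso [10] and Gassiat and Boucheron [11], gets around it by working one hidden path at a time. Along a path the parameter acts only through counts, so a single mixture dominates the likelihood up to a polynomial factor. We push this idea from inequalities to identities. Each word is described by polynomially many integers, which count its hidden paths. Many *sets* of words must therefore have the same totals, and the sunflower lemma makes these sets disjoint. This use of sunflowers is due to Erdős and Sárközy [12], for subset sums of integers. The polynomial dimension of spaces of matrix products, and the identities it implies, were used by Navascués and Vértesi [13] to certify the bond dimension of quantum states.

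The extractor can be applied to consecutive blocks, although the blocks are dependent. This gives a finite automaton whose rate is as close to the entropy rate as one wishes. We also describe an explicit parity rule, of which von Neumann's rule is the case $k=1$.

Section II introduces the setting. Section III proves a general theorem for latent variable models and applies it to HMMs and to other sources. Section IV removes the bound on the number of states. Section V gives the algorithms. Three lemmas are proved in the Appendices.

## II. Basic setting and notation

Logarithms are in base 2. The alphabet $\mathbb Y$ has $A\ge2$ letters, two of which are called $0$ and $1$. Terms written $O(1)$ may depend on $k$ and $A$, but not on $n$.

### A. Hidden Markov models

Let $\Theta_k$ be the compact set of triples $\theta=(\nu,Q,G)$. Here $\nu$ is the law of $X_0$ on $\{1,\dots,k\}$, $Q$ is the transition matrix, and $G(j,\cdot)$ is the law of $Y_t$ given $X_t=j$. We assume neither stationarity nor positivity. Define $k\times k$ matrices by
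$$M_\theta(a)_{ij}=Q(i,j)G(j,a),\qquad M_\theta(y_{1:n})=M_\theta(y_1)\cdots M_\theta(y_n).$$
A word $y$ then has probability $p_\theta(y)=\nu M_\theta(y)\mathbf 1$. By adding an unused state, every law from $\Theta_k$ is also a law from $\Theta_{k+1}$.

### B. Perfect extractors

**Definition 1.** Let $(p_\theta)$ be a family of laws on a finite set $\mathcal Y$. A map $\Psi:\mathcal Y\to\{0,1\}^*$ is a *perfect extractor* for this family if, for every $\theta$, the probability $\mathbb P_\theta(\Psi(Y)=w)$ depends on $w$ only through its length $|w|$. We write $L(y)=|\Psi(y)|$. The *loss* at $\theta$ is $H_\theta(Y)-\mathbb E_\theta L(Y)$, where $H_\theta$ denotes entropy.

Given its length, the output thus consists of independent fair bits. A word of length $r$ is output with probability at most $2^{-r}$, so
$$L(y)\le-\log p_\theta(y)\quad\text{for all }y\text{ and }\theta. \tag{1}$$
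In particular the loss is nonnegative. The next proposition shows why the classical constructions do not extend.

**Proposition 1.** *If $y,y'\in\mathbb Y^n$ satisfy $p_\theta(y)=p_\theta(y')$ for all $\theta\in\Theta_2$, then $y=y'$.*

*Proof.* Start in a state that emits according to a positive law $g$. At each step, jump with probability $q$ to an absorbing state that emits uniformly. Then
$$p_\theta(y)=\sum_{t=0}^{n-1}q(1-q)^tA^{t-n}\prod_{i\le t}g(y_i)+(1-q)^n\prod_{i\le n}g(y_i).$$
The $n+1$ polynomials in $q$ that appear are linearly independent. Hence the function $\theta\mapsto p_\theta(y)$ determines $\prod_{i\le t}g(y_i)$ for every $t$ and $g$, and therefore determines $y$. ∎

## III. The general extraction theorem

We first isolate the counting structure that underlies mixture inequalities. We then show that this structure alone yields a perfect extractor.

### A. Hidden types and the mixture inequality

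**Definition 2.** A family $(p_\theta)$ on $\mathcal Y$ has a *$(D,B)$-representation* if
$$p_\theta(y)=\sum_{\tau\in\mathcal T}c(y,\tau)\,\varphi_\theta(\tau), \tag{2}$$
where $|\mathcal T|\le D$, the $\varphi_\theta(\tau)$ are complex numbers, and the integers $c(y,\tau)\in\{0,\dots,B\}$ do not depend on $\theta$. Here $D,B\ge1$ are integers. We write $c(S)=\sum_{y\in S}c(y,\cdot)$ for $S\subset\mathcal Y$.

In an HMM, the *type* $\tau$ of a pair $(x_{0:n},y_{1:n})$ records $x_0$, $x_n$, the number of transitions $i\to j$ for all $i,j$, and the number of emissions of $a$ from $j$ for all $j,a$. The integer $c(y,\tau)$ counts the hidden paths that give type $\tau$ together with $y$.

**Lemma 1.** *The laws of $Y_{1:n}$ under $\Theta_k$ have a representation with $D=D_{n,k}:=k^2(n+1)^{d_k}$ and $B=k^n$, in which each $\varphi_\theta(\tau)$ is nonnegative and continuous in $\theta$. For every $\theta$, the matrix $\sum_{y\in S}M_\theta(y)$ depends on $S$ only through $c(S)$.*

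The following is a discrete form of [9, Proposition 1].

**Proposition 2.** *There is a finite mixture $m_{n,k}$ of laws from $\Theta_k$ such that $\max_{\theta\in\Theta_k}p_\theta(y)\le D_{n,k}\,m_{n,k}(y)$ for all $y\in\mathbb Y^n$.*

*Proof.* Let $\theta_\tau$ maximize $\varphi_\theta(\tau)$. Then $c(y,\tau)\varphi_\theta(\tau)\le c(y,\tau)\varphi_{\theta_\tau}(\tau)\le p_{\theta_\tau}(y)$. Sum over $\tau$, and let $m_{n,k}$ be the average of the $p_{\theta_\tau}$. ∎

### B. Extraction theorem

A *sunflower with $p$ petals* is a family of $p$ sets whose pairwise intersections all coincide. We use the following form of the sunflower lemma, proved in [16] by refining [15].

> There is an absolute constant $C_0\ge1$ such that, for all integers $p,s\ge2$, every family of at least $(C_0\,p\log s)^s$ distinct sets of size $s$ contains a sunflower with $p$ petals.

Given a $(D,B)$-representation, put
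$$\beta=\lceil\log(4DB)\rceil,\qquad s=D\beta,\qquad K=4C_0\,s\log s,\qquad \Lambda=2K(1+\log|\mathcal Y|). \tag{3}$$

**Proposition 3.** *Let $p\ge2$. Every subset of $\mathcal Y$ with at least $Kp$ elements contains disjoint nonempty sets $S_1,\dots,S_p$ with $c(S_1)=\dots=c(S_p)$.*

*Proof.* Let the subset have $N\ge Kp$ elements, and consider its subsets $S$ of size $s$. The vector $c(S)$ takes at most $(sB+1)^D$ values. Since
$$sB+1\le 2DB\beta\le2^\beta\beta\le4^\beta,$$
there are at most $4^s$ values. Some value is therefore shared by at least
$$\binom Ns4^{-s}\ge\Big(\frac N{4s}\Big)^s\ge(C_0\,p\log s)^s$$
sets. Among them is a sunflower with $p$ petals. Remove the common intersection from each of its $p$ members. The resulting sets are disjoint and have equal values of $c$. They are nonempty because the members were distinct and of equal size. ∎

The elementary bound of Erdős and Rado [14] gives the same statement with $K=4s^2$. Using it would roughly double the losses below.

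**Theorem 1.** *Assume (2). For every $\mathcal U\subset\mathcal Y$ there is a map $\Psi:\mathcal U\to\{0,1\}^*$ such that*

*(a) $c(\Psi^{-1}(w))$ depends only on $|w|$;*

*(b) $\sum_{y\in\mathcal U}2^{-L(y)}\le\Lambda$.*

*When $\mathcal U=\mathcal Y$, this map is a perfect extractor. Its loss is at most $\log\Lambda$ at every $\theta$, and for all $t>0$,*
$$\mathbb P_\theta\big(L(Y)\le-\log p_\theta(Y)-\log\Lambda-t\big)\le2^{-t}. \tag{4}$$

*Proof.* Let $R=\lfloor\log|\mathcal Y|\rfloor$. We label the elements of $\mathcal U$ in stages $r=R,R-1,\dots,1$. At stage $r$, look among the unlabelled elements for $2^r$ disjoint nonempty sets with equal values of $c$. If there are such sets, index them by the words $w\in\{0,1\}^r$ and give the label $w$ to all elements of the set indexed by $w$. Repeat until no such sets remain, and then pass to the next stage. After stage 1, give the empty word to all remaining elements. Let $\Psi(y)$ be the label of $y$.

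Each operation at stage $r$ adds the same vector to $c(\Psi^{-1}(w))$ for all $w$ of length $r$. This proves (a).

By Proposition 3, fewer than $K2^{r+1}$ elements are unlabelled at the end of stage $r+1$. Hence $|\{y:L(y)=r\}|\le K2^{r+1}$ for $0\le r<R$. The same bound holds for $r=R$, since $|\mathcal Y|<2^{R+1}$. Thus the sum in (b) is at most $2K(R+1)\le\Lambda$.

Now let $\mathcal U=\mathcal Y$. By (2),
$$\mathbb P_\theta(\Psi(Y)=w)=\sum_\tau c(\Psi^{-1}(w))(\tau)\,\varphi_\theta(\tau),$$
so (a) shows that $\Psi$ is perfect. By (b), $q(y)=2^{-L(y)}/\Lambda$ has total mass at most one. Therefore
$$H_\theta(Y)\le\mathbb E_\theta[-\log q(Y)]=\mathbb E_\theta L(Y)+\log\Lambda.$$
Finally, (4) is Markov's inequality applied to $q(Y)/p_\theta(Y)$. ∎

Together, (1) and (b) give $\sup_\theta p_\theta\le\Lambda q$. Theorem 1 thus contains an inequality of the same kind as Proposition 2, with a code length that is now the output length of a perfect extractor.

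### C. Hidden Markov sources

Let $\Psi_{n,k}$ be the extractor given by Lemma 1 and Theorem 1 on $\mathbb Y^n$. Let $\Lambda_{n,k}$ be the corresponding value of (3), which increases with $k$. For fixed $k$ we have $\beta=O(n)$ and $s=O(n^{d_k+1})$, so
$$\log\Lambda_{n,k}\le(d_k+2)\log n+\log\log n+O(1). \tag{5}$$
Since $k\le d_k$ and $\log A\le d_k$, formula (3) also gives an absolute constant $C_1$ such that
$$\log\Lambda_{n,k}\le C_1d_k\log(n+1)\quad\text{for all }n,k\ge1. \tag{6}$$

Define $\rho_n(k)$ as the minimum, over extractors on $\mathbb Y^n$ that are perfect for $\Theta_k$, of the largest loss over $\Theta_k$.

**Theorem 2.** *For every fixed $k$,*
$$\frac{d_k}{270}\log n-O(1)\ \le\ \rho_n(k)\ \le\ (d_k+2)\log n+\log\log n+O(1).$$
*If $k=\lfloor n^\alpha\rfloor$ and the alphabet is fixed, then $\rho_n(k)=o(n)$ for $\alpha<1/2$, while $\rho_n(k)\ge(1-\frac1{2\alpha}-o(1))\,n$ for $\alpha>1/2$.*

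The lower bounds use a subfamily with about $k^2$ free parameters.

**Lemma 2.** *Let $m\ge1$ and $5\cdot2^m\le k$. Let $z$ be a binary word of length less than $2m$, and let $g$ be any law on $\{0,1\}^{2m}$. The source that emits $z$ and then independent blocks of law $g$ belongs to $\Theta_k$.*

*Proof of Theorem 2.* The upper bounds follow from Theorem 1, (5) and (6).

For the lower bounds we use the classical argument on type classes, as in [2], [6]. Suppose that a subfamily is supported on a union of disjoint classes $T$, that $p_\theta$ has a constant value $\phi_T(\theta)$ on each class, and that the functions $\phi_T$ are linearly independent. Then
$$\mathbb P_\theta(\Psi(Y)=w)=\sum_T|T\cap\Psi^{-1}(w)|\,\phi_T(\theta).$$
If $\Psi$ is perfect, $|T\cap\Psi^{-1}(w)|$ must depend only on $|w|$. The class of $y$ then meets $\Psi^{-1}(w)$ for every $w$ of length $L(y)$, so
$$L(y)\le\log|T|\quad\text{for }y\in T. \tag{7}$$

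First let the hidden chain run deterministically through a cycle of length $k$, with arbitrary emission laws. A class is specified by the letter counts in each residue class of times modulo $k$. The $\phi_T$ are distinct monomials, all having the same degree in any given row of $G$, so they are linearly independent. Stirling's formula gives $|T|=O(A^nn^{-k(A-1)/2})$. By (7), the loss on the uniform source is at least
$$\tfrac12k(A-1)\log n-O(1). \tag{8}$$

Next take $m$ as in Lemma 2, let $N=\lfloor n/2m\rfloor$, and fix a binary word $z$ of length $n-2mN$. Let $g$ vary. A class consists of the words that begin with $z$ and have given counts of the $4^m$ possible blocks. The $\phi_T$ are distinct monomials of degree $N$ in $g$, so (7) applies. Since $z$ is arbitrary, every binary word $y$ satisfies
$$L(y)\le\log\max_{N_1+\dots+N_{4^m}=N}\frac{N!}{N_1!\cdots N_{4^m}!}. \tag{9}$$
For fixed $m$, the loss on a fair coin is therefore at least
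$$\tfrac12(4^m-1)\log n-O(1). \tag{10}$$

If $k\le9$, then $d_k\le9k(A-1)$ and (8) suffices. If $k\ge10$, the largest admissible $m$ satisfies $\frac12(4^m-1)\ge3k^2/800$. Since $d_k\le k^2+k(A-1)$, one of the coefficients in (8) and (10) is at least $d_k/270$.

Finally, if $k=\lfloor n^\alpha\rfloor$, we may take $m=\alpha\log n+O(1)$. Then (9) gives $L(y)\le N\log N\le(\frac1{2\alpha}+o(1))n$, whereas a fair coin has entropy $n$. ∎

### D. Other hidden sources

Theorem 1 uses neither the Markov property nor any form of mixing.

*Hidden random fields.* Consider a Potts model with $k$ colours on a given simple graph with $n$ vertices, observed through a memoryless channel. The temperature, the external field and the channel are unknown. As type, take the number of monochromatic edges together with the counts of pairs (colour, letter). Then $D\le(n+1)^{kA+2}$ and $B\le k^n$. There is thus a perfect extractor with loss $O(kA\log n)$, at every temperature.

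*Linear and quantum memory.* Let $p(y)=\nu M(y_1)\cdots M(y_n)u$, where the $M(a)$ are arbitrary complex $k\times k$ matrices. Expand the product over paths. As type, take the endpoints together with the counts of triples (state, letter, next state). Then $D\le k^2(n+1)^{Ak^2}$ and $B\le k^n$, so the loss is $O(Ak^2\log n)$.

With $k=q^2$, this covers a device that repeatedly applies an unknown quantum instrument to a memory of dimension $q$. Property (a) is then an identity between completely positive maps. Hence, given its length, the output is also independent of the final memory together with any system initially entangled with the memory.

## IV. Hidden Markov sources with an unknown number of states

Every word of length $n$ is the deterministic output of an HMM with $n+1$ states. By (1), an extractor that is perfect for all $k$ outputs nothing. One remedy is to use $\Psi_{n,k_n}$ with $k_n\to\infty$ slowly. For each HMM, this extractor is perfect once $n$ is large. However, (10) shows that any sequence with this property has loss $\omega(\log n)$ on a fair coin. To keep a logarithmic loss, one must allow some bias.

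The *bias* of $\Psi$ is the total variation distance between the law of $\Psi(Y)$ and the law that has the same distribution of lengths and is uniform given the length.

As in [6] for Markov sources, we estimate the order first. We use a cumulative penalty of the kind found in [9], [11]:
$$\operatorname{pen}(n,k)=\sum_{j=1}^k\big[\log D_{n,j}+2\log(n+1)\big].$$
Let $\hat k(y)$ be the smallest minimizer, over all $k\ge1$, of
$$-\log\max_{\theta\in\Theta_k}p_\theta(y)+\operatorname{pen}(n,k).$$
On each set $\mathcal U_k=\{y\in\mathbb Y^n:\hat k(y)=k\}$, use the map that Theorem 1 provides for $\mathcal U_k$ and the representation of $\Theta_k$. This defines a single map $\Psi_n$ on $\mathbb Y^n$.

**Theorem 3.** *Let $\mathbb P^\star$ be the law of a stationary HMM whose hidden chain is irreducible and aperiodic. Let $k^\star$ be the smallest $k$ such that $\Theta_k$ contains a parameter giving this law to $(Y_t)$. There are constants $C,\gamma>0$, depending on $\mathbb P^\star$, such that $\Psi_n$ has bias at most $Ce^{-\gamma n}$ and loss at most*
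$$(d_{k^\star}+2)\log n+\log\log n+O(1).$$

**Lemma 3.** *Under the same assumptions, if $k^\star\ge2$, there are sets $E_n\subset\mathbb Y^n$ such that $\mathbb P^\star(E_n^c)$ and $\sup_{\theta\in\Theta_{k^\star-1}}\mathbb P_\theta(E_n)$ both decrease exponentially in $n$.*

*Proof of Theorem 3.* Write $p^\star$ for the law of $Y_{1:n}$. For $k\ge k^\star$, this law belongs to $\Theta_k$. By Theorem 1(a), $\mathbb P^\star(\hat k=k,\ \Psi_n=w)$ then depends only on $|w|$. The bias is therefore at most $\mathbb P^\star(\hat k<k^\star)$, which is zero if $k^\star=1$.

If $\hat k(y)<k^\star$, the definition of $\hat k$ and Proposition 2 give
$$p^\star(y)\le2^{\operatorname{pen}(n,k^\star)}\max_{\theta\in\Theta_{k^\star-1}}p_\theta(y)\le2^{\operatorname{pen}(n,k^\star)}D_{n,k^\star-1}\,m_{n,k^\star-1}(y).$$
Hence
$$\mathbb P^\star(\hat k<k^\star)\le\mathbb P^\star(E_n^c)+2^{\operatorname{pen}(n,k^\star)}D_{n,k^\star-1}\,m_{n,k^\star-1}(E_n).$$
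The factor in front of $m_{n,k^\star-1}(E_n)$ is polynomial in $n$, and $m_{n,k^\star-1}$ is a mixture over $\Theta_{k^\star-1}$. Lemma 3 now gives the bound on the bias.

If $\hat k(y)=k>k^\star$, then
$$D_{n,k}\,m_{n,k}(y)\ge\max_{\theta\in\Theta_k}p_\theta(y)\ge p^\star(y)\,D_{n,k}\,(n+1)^{2(k-k^\star)}.$$
Summing over $y\in\mathcal U_k$ yields
$$\mathbb P^\star(\hat k=k)\le(n+1)^{-2(k-k^\star)}. \tag{11}$$
By Theorem 1(b), the function $2^{-L(y)-\hat k(y)}/\Lambda_{n,\hat k(y)}$ has total mass at most $\sum_k2^{-k}=1$. The loss is thus at most $\mathbb E^\star[\hat k+\log\Lambda_{n,\hat k}]$. The event $\hat k\le k^\star$ contributes at most $k^\star+\log\Lambda_{n,k^\star}$. By (6) and (11), its complement contributes $o(1)$. We conclude with (5). ∎

## V. Algorithms

### A. A parity rule

There is an explicit perfect extractor that returns at most one bit. Fix $\ell$ with $A^\ell\ge2k$, and read $2k$ consecutive blocks of $\ell$ letters. If the blocks are pairwise distinct, output the parity of the permutation that sorts them lexicographically. Otherwise output nothing. For $k=\ell=1$ and a binary alphabet, this is von Neumann's rule.

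**Proposition 4.** *The parity rule is perfect for $\Theta_k$.*

*Proof.* The Amitsur–Levitzki theorem [17] states that any $k\times k$ real matrices $Z_1,\dots,Z_{2k}$ satisfy
$$\sum_{\sigma\in S_{2k}}\operatorname{sgn}(\sigma)\,Z_{\sigma(1)}\cdots Z_{\sigma(2k)}=0.$$
Apply it to $Z_i=M_\theta(u_i)$, where $u_1<\dots<u_{2k}$ are distinct blocks, and sum over all such choices. The matrices $M_\theta(y)$ then have the same sum over the words with output 0 as over the words with output 1. ∎

### B. Streaming at the entropy rate

Fix block lengths $b_1,b_2,\dots$ and cut the source into consecutive blocks of these lengths. After reading block $j$, output its image $W_j$ under $\Psi_{b_j,k}$. Put $L_j=|W_j|$, $n_N=b_1+\dots+b_N$, and $r_N=(L_1+\dots+L_N)/n_N$.

**Theorem 4.** *For every $\theta\in\Theta_k$, conditionally on $(L_j)_{j\ge1}$, all the output bits are independent and fair. Suppose in addition that $Q$ is irreducible, and let $h$ be the entropy rate of the stationary source with the same $Q$ and $G$. Then, almost surely:*

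*(i) if $b_j=b$ for all $j$, then $\liminf_N r_N\ge h-C_1d_k\log(b+1)/b$;*

*(ii) if $b_j\to\infty$, then $r_N\to h$.*

*Proof.* By Lemma 1 and Theorem 1(a), the sum of $M_\theta(y)$ over the words with $\Psi_{b_j,k}(y)=w$ is a matrix $V_j(|w|)$ that depends on $w$ only through its length. Hence
$$\mathbb P_\theta(W_1=w_1,\dots,W_N=w_N)=\nu\,V_1(|w_1|)\cdots V_N(|w_N|)\,\mathbf 1.$$
Given $L_1,\dots,L_N$, the words $W_1,\dots,W_N$ are therefore independent and uniform. Letting $N\to\infty$ proves the first assertion.

For the rates, we may assume that $\nu$ is stationary, since any other initial law gives a source that is absolutely continuous with respect to the stationary one. The last display gives $\sum_{j\le N}L_j\le-\log p_\theta(Y_{1:n_N})$, as in (1). By Theorem 1(b),
$$\sum_{y\in\mathbb Y^{n_N}}2^{-\sum_{j\le N}L_j}\le\prod_{j\le N}\Lambda_{b_j,k}.$$
Argue as for (4), with $t=2\log N$. The Borel–Cantelli lemma shows that, almost surely, for all large $N$,
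$$\sum_{j\le N}L_j\ge-\log p_\theta(Y_{1:n_N})-\sum_{j\le N}\log\Lambda_{b_j,k}-2\log N.$$
The Shannon–McMillan–Breiman theorem and (6) give (i) and (ii). ∎

In case (i) the algorithm is a finite automaton, with one table lookup per block. The table is found by the finite search in the proof of Theorem 1. Let the block length grow so slowly that the time spent building tables never exceeds the number of letters already read. The algorithm then runs in linear time and attains the entropy rate. The tables are very large, and we make no claim that this construction is practical.

## VI. Conclusion

Hidden states do not prevent exact randomness extraction. For every $k$, one deterministic procedure converts all HMMs with $k$ states into perfectly fair bits at the entropy rate, and the smallest possible loss has order $d_k\log n$. The only property needed is the one behind the mixture inequalities of [9]–[11]: hidden paths fall into polynomially many types. Without a bound on $k$, the same loss is attained with an exponentially small bias, and some bias is then unavoidable.

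We have not determined the exact coefficient of $d_k\log n$, nor the behaviour when $k$ is of order $\sqrt n$. It would also be useful to find an extractor with logarithmic loss that can be computed in time polynomial in $n$.

## Appendix A. Proof of Lemma 1

Let a pair $(x_{0:n},y)$ have transition counts $N_{ij}$ and emission counts $E_{ja}$. Its probability is
$$\varphi_\theta(\tau)=\nu(x_0)\prod_{i,j}Q(i,j)^{N_{ij}}\prod_{j,a}G(j,a)^{E_{ja}},$$
which depends only on its type. Summing over paths gives (2), with $c(y,\tau)\le k^{n-1}\le k^n$. Likewise, $M_\theta(y)_{ij}$ is the sum, over types with endpoints $(i,j)$, of $c(y,\tau)$ times the same monomial without the factor $\nu(x_0)$. This proves the assertion about matrices.

To count types, fix $x_0$ and $x_n$. For every $j$,
$$\sum_iN_{ij}=\sum_lN_{jl}-\mathbf 1_{x_0=j}+\mathbf 1_{x_n=j}.$$
The $k(k-1)$ entries $N_{ij}$ with $i<k$ thus determine $N_{kj}$ for $j<k$. The total $n$ then determines $N_{kk}$. Since $\sum_aE_{ja}=\sum_iN_{ij}$, the emission counts are determined by a further $k(A-1)$ entries. All these entries lie in $\{0,\dots,n\}$, so there are at most $k^2(n+1)^{d_k}$ types. ∎

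## Appendix B. Proof of Lemma 2

For each nonempty binary word of length at most $m$, create a *prefix state*, which emits the last letter of the word, and a *suffix state*, which emits its first letter. Add a deterministic path of $|z|+1$ states that starts at $X_0$ and emits $z$. The number of states is at most $2(2^{m+1}-2)+2m\le5\cdot2^m$. The other transitions are as follows.

- From the end of the initial path, or from a suffix of length one, move to the prefix $a$ with the $g$-probability that a block starts with $a$.
- From a prefix $u$ with $|u|<m$, move to the prefix $ua$ with the conditional $g$-probability of $a$ given $u$.
- From a prefix $u$ with $|u|=m$, move to the suffix $v\in\{0,1\}^m$ with the conditional $g$-probability that the second half of the block is $v$.
- From a suffix of length at least two, move to the suffix obtained by deleting its first letter.

Transitions from prefixes of probability zero are arbitrary. This HMM emits $z$ and then independent blocks of law $g$. ∎

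## Appendix C. Proof of Lemma 3

Let $F_m$ be the set of $\theta\in\Theta_{k^\star-1}$ that give $Y_{1:m}$ the same law as $\mathbb P^\star$. These sets are compact and decreasing, and their intersection is empty by the definition of $k^\star$. Hence some $F_m$ is empty. For this $m$, compactness gives
$$\eta:=\min_{\theta\in\Theta_{k^\star-1}}\ \max_{u\in\mathbb Y^m}|p_\theta(u)-p^\star(u)|>0.$$
Let $\hat p$ be the empirical law of the first $J=\lfloor n/m\rfloor$ disjoint blocks of length $m$, and set
$$E_n=\Big\{\max_u|\hat p(u)-p^\star(u)|<\eta/2\Big\}.$$
Under $\mathbb P^\star$, the successive blocks of hidden states and letters form a stationary irreducible finite Markov chain. The large deviation bound for such chains shows that $\mathbb P^\star(E_n^c)$ is exponentially small.

Now let $\theta=(\nu,Q,G)\in\Theta_{k^\star-1}$. Given all earlier states and letters, a block has the law associated with $(\delta_x,Q,G)$, where $x$ is the preceding hidden state. By linearity in the initial law, the average of these $J$ conditional laws is $p_{(\bar\nu,Q,G)}$ for a random $\bar\nu$. This average is at distance at least $\eta$ from $p^\star$. On $E_n$, it therefore differs from $\hat p$ by more than $\eta/2$ at some $u$. For each $u$, the difference is an average of $J$ martingale increments bounded by one. Azuma's inequality gives
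$$\mathbb P_\theta(E_n)\le2A^m\exp(-J\eta^2/8),$$
uniformly in $\theta$. ∎

## References

[1] J. von Neumann, "Various techniques used in connection with random digits," *Nat. Bur. Standards Appl. Math. Ser.*, vol. 12, 1951.

[2] P. Elias, "The efficient construction of an unbiased random sequence," *Ann. Math. Statist.*, vol. 43, 1972.

[3] Y. Peres, "Iterating von Neumann's procedure for extracting random bits," *Ann. Statist.*, vol. 20, 1992.

[4] M. Blum, "Independent unbiased coin flips from a correlated biased source: a finite state Markov chain," *Combinatorica*, vol. 6, 1986.

[5] H. Zhou and J. Bruck, "Efficient generation of random bits from finite state Markov chains," *IEEE Trans. Inform. Theory*, vol. 58, 2012.

[6] G. Seroussi and M. J. Weinberger, "Optimal algorithms for universal random number generation from finite memory sources," *IEEE Trans. Inform. Theory*, vol. 61, 2015.

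[7] K. Visweswariah, S. R. Kulkarni and S. Verdú, "Source codes as random number generators," *IEEE Trans. Inform. Theory*, vol. 44, 1998.

[8] J. Kamp, A. Rao, S. Vadhan and D. Zuckerman, "Deterministic extractors for small-space sources," *J. Comput. System Sci.*, vol. 77, 2011.

[9] T. Dumont, "Context tree estimation in variable length hidden Markov models," arXiv:1109.0392, 2011.

[10] L. Finesso, *Consistent estimation of the order for Markov and hidden Markov chains*, Ph.D. thesis, University of Maryland, 1990.

[11] E. Gassiat and S. Boucheron, "Optimal error exponents in hidden Markov models order estimation," *IEEE Trans. Inform. Theory*, vol. 49, 2003.

[12] P. Erdős and A. Sárközy, "Arithmetic progressions in subset sums," *Discrete Math.*, vol. 102, 1992.

[13] M. Navascués and T. Vértesi, "Bond dimension witnesses and the structure of homogeneous matrix product states," *Quantum*, vol. 2, 2018.

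[14] P. Erdős and R. Rado, "Intersection theorems for systems of sets," *J. London Math. Soc.*, vol. 35, 1960.

[15] R. Alweiss, S. Lovett, K. Wu and J. Zhang, "Improved bounds for the sunflower lemma," *Ann. of Math.*, vol. 194, 2021.

[16] T. Bell, S. Chueluecha and L. Warnke, "Note on sunflowers," *Discrete Math.*, vol. 344, 2021.

[17] S. A. Amitsur and J. Levitzki, "Minimal identities for algebras," *Proc. Amer. Math. Soc.*, vol. 1, 1950.
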